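\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\title{Completing the Ratchet Principle: Only Three Mechanisms Can Forbid Directed Currents of Interacting Brownian Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Directed currents in periodic landscapes are forbidden by parity, by time-reversal symmetry and, as recently shown, by bulk momentum conservation. We prove that this list is complete for overdamped Brownian particles with pairwise forces. For any smooth profiles of temperature, mobility and external force that escape all three mechanisms, a generic pair potential drives a steady current at all but finitely many particle numbers. The proof needs neither a mean-field closure nor a weak modulation. It implies that It\=o's is the only discretization that stays current free in an asymmetric temperature field, contrary to an earlier report on the H\"anggi discretization. For run-and-tumble and active Brownian particles, we prove that weak interactions induce currents in every asymmetric activity landscape, except possibly at isolated persistence times.
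\end{abstract}

\maketitle

A current that no symmetry forbids is expected to flow. This form of Curie's principle~\cite{curie} underlies the theory of Brownian motors, where it is called the ratchet principle: breaking parity and time-reversal symmetry should suffice to rectify fluctuations~\cite{reimann,hanggi,denisov}. The principle is only as reliable as its list of obstructions, and this list has grown as less obvious symmetries were uncovered~\cite{susy,cubero}.

The latest addition comes from spatially modulated fluctuations. Independent overdamped Brownian particles (OBPs) carry no current in an asymmetric temperature field~\cite{vankampen}. Neither do run-and-tumble particles (RTPs) or active Brownian particles (ABPs) in an asymmetric speed profile~\cite{schnitzer,cates}. Pair forces then set ABPs in motion~\cite{stenhammar}, but not OBPs. Metzger, Ro and Tailleur traced this difference to bulk momentum conservation, which they added as a third obstruction~\cite{mrt,companion}. Each of the three obstructions is known to suppress the current. The converse, which is what the amended principle asserts, rests on simulations and on a mean-field closure. For single particles, it has been proved in several models that a generic landscape carries a current~\cite{collet}. Results of this kind cannot list the exceptions: protected landscapes are nongeneric, so a fourth class would go unnoticed. There is even a candidate, since OBPs with H\"anggi discretization were reported to remain current free in spite of their momentum sources~\cite{companion}.

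In this Letter, we prove that OBPs have no fourth obstruction. We consider $N$ identical particles on a ring of length $2\pi$, with It\=o dynamics
\begin{equation}
\dot x_i=\mu_i(F_i+f_i)+T_i\mu_i'+\sqrt{2\mu_iT_i}\,\eta_i .
\label{eq:model}
\end{equation}
The $\eta_i$ are independent unit white noises, and $f_i=-\sum_{j\ne i}U'(x_i-x_j)$ derives from a smooth, even, periodic potential $U$. The mobility $\mu>0$, temperature $T>0$ and force $F$ are arbitrary smooth periodic functions, and $T_i$ stands for $T(x_i)$, etc. For one particle, this is van Kampen's model~\cite{vankampen}, with flux $\mu[F\rho-(T\rho)']$. The $\alpha$-discretized OBPs of Ref.~\cite{companion} correspond to $\mu=1$ and $F=\alpha T'$, and those of Ref.~\cite{mrt} to $\alpha=0$. The steady state is unique, and its current is $V/2\pi$ with $V=\sum_i\langle\dot x_i\rangle$. The three obstructions read:
\begin{itemize}
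\item[(P)] \emph{Parity:} about some point, $\mu$ and $T$ are even and $F$ is odd.
\item[(R)] \emph{Reversibility:} $T$ is uniform and $\oint F\,dx=0$.
\item[(M)] \emph{Momentum conservation:} $F\equiv0$.
\end{itemize}

\textbf{Theorem 1.} \emph{If (P), (R) or (M) holds, then $V=0$ for all $N$ and $U$. Otherwise, for all but finitely many $N$, one has $V\neq0$ on an open and dense set of pair potentials.}

The first statement is known, and the second is our main result. To prove it, we first write $V$ as an exact series in the interaction. We then show that pair potentials of short wavelength mimic many-body forces, which probe the landscape at arbitrarily many points. If the current always vanishes and (R) and (M) fail, these probes cannot tell the landscape from its mirror image, and this forces (P). Finally, we turn to discretizations, higher dimensions and active particles. The longer computations are given in End Matter.

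\textit{An exact series for the current.}
If $\oint F/T\,dx\ne0$, independent particles already carry a current~\cite{buttiker,vankampen}, and this case is settled by the analyticity shown below. Otherwise $\Phi(x)=-\int_0^xF/T$ is periodic, and we introduce
\begin{equation}
\rho\propto e^{-\Phi}/T,\qquad w\propto e^{\Phi},
\end{equation}
normalized by $\oint\rho\,dx=1$ and $\oint w/\mu\,dx=2\pi$. The generator of Eq.~\eqref{eq:model} is $\cL=\cL_0+\cB_f$, where $\cL_0$ describes independent particles and $\cB_f=\sum_i\mu_if_i\partial_i$. We write $\langle\cdot\rangle_0$ for averages in the free steady state $\prod_i\rho_i$.

Let $H=\sum_ih(x_i)$ with $h'=w/\mu$. Since $Tw'+Fw=0$, we have $\cL_0H=0$. Since $H-\sum_ix_i$ is periodic, $V=\langle\cL H\rangle$, so that
\begin{equation}
V=\Big\langle\sum_iw_if_i\Big\rangle .
\label{eq:exact}
\end{equation}
Under (M), $w$ is uniform and $V$ vanishes by action and reaction. Under (R), the steady state is a flux-free Gibbs measure. Under (P), reflection gives $V=-V$. This proves the first statement of Theorem~1.

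For any landscape, $V$ is the unique constant for which $\cL(\sum_ix_i+\chi)=V$ has a periodic solution $\chi$ with zero mean. By ellipticity, the map $(\chi,V)\mapsto\cL\chi-V$ is invertible. It depends affinely on $U$, so $V$ is real analytic in $U$. As in Ref.~\cite{collet}, $V$ is therefore either identically zero or nonzero on an open dense set.

Define $R\phi$ as the zero-mean solution of $-\cL_0R\phi=\phi-\langle\phi\rangle_0$. Replacing $H$ by $\sum_{n\le m}(\varepsilon R\cB_f)^nH$ in $V=\langle\cL H\rangle$ gives, for the force $\varepsilon f$,
\begin{equation}
V=\sum_{n=1}^{m}\varepsilon^n\langle\cB_f(R\cB_f)^{n-1}H\rangle_0+O(\varepsilon^{m+1}).
\label{eq:series}
\end{equation}
The first term is proportional to $\iint U'(x-y)\rho(y)/T(x)$, as in mean-field theory~\cite{mrt,companion}. It cannot decide the question. It does not involve the shape of $\mu$, and it vanishes for all $U$ whenever the Fourier coefficients of $\rho$ and $1/T$ have equal phases modulo $\pi$, which many asymmetric landscapes satisfy. We therefore use all orders, through the symmetric multilinear forms
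\begin{equation}
V_n(f^1,\dots,f^n)=\sum_{\pi\in S_n}\langle\cB_{f^{\pi_n}}R\cdots R\,\cB_{f^{\pi_1}}H\rangle_0 .
\label{eq:Vn}
\end{equation}
These make sense for arbitrary smooth force fields on configuration space.

From now on, we assume that $V$ vanishes for all $U$ at infinitely many $N$, and that (R) and (M) fail. Then neither $T$ nor $w$ is uniform, and we must deduce (P). We call a linear space of force fields \emph{silent} if all the $V_n$ vanish on it for these values of $N$. By polarization, the pair forces form a silent space. We now enlarge it.

\textit{Many-body forces from short wavelengths.}
Rapidly oscillating fields can combine into a slow one, as in homogenization~\cite{blp} and in the generation of Lie brackets by oscillatory controls~\cite{sussmann}. Let $D_i=\mu_iT_i$, and write $p\cdot\mu f=\sum_ip_i\mu_if_i$ and $p\cdot Dp=\sum_iD_ip_i^2$.

\textbf{Lemma.} \emph{Let $m=2$ or $3$. Suppose that the fields $\sum_pf^a_p(x)e^{iKp\cdot x}$, $a=1,\dots,m$, belong to a silent space for all integers $K$. Here the sums over $p\in\bZ^N$ are finite and the amplitudes are smooth. Call $(p_1,\dots,p_m)$ resonant if it sums to zero, and assume that no resonant tuple contains the zero vector. Then the space remains silent when one adds}
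\begin{equation}
f^*=\sum_{\rm res.}\sum_{\pi\in S_m}f^{\pi_1}\prod_{r=1}^{m-1}\frac{i\,P_r\cdot\mu f^{\pi_{r+1}}}{P_r\cdot DP_r},
\label{eq:res}
\end{equation}
\emph{where $f^a$ stands for $f^a_{p_a}$ and $P_r=p_{\pi_1}+\dots+p_{\pi_r}$.}

The proof is in End Matter. We refer to $p$ as the fast direction. For $m=2$, the fields $f\sin[(Kp+q)\cdot x]$ and $g\sin[(Kp+q')\cdot x]$ produce
\begin{equation}
-\frac{(p\cdot\mu g)f-(p\cdot\mu f)g}{2\,p\cdot Dp}\,\sin[(q-q')\cdot x].
\label{eq:bracket}
\end{equation}

Consider a $b$-body amplitude $f=(f_1,\dots,f_b)$, which depends on $x_1,\dots,x_b$, and a wavevector $q\in\bZ^b$ with $\sum_iq_i=0$. We denote by $\{f,q\}$ the field $f\sin(q\cdot x)$ summed over all ordered $b$-tuples of distinct particles. Pair forces are spanned by the $\{(1,-1),(k,-k)\}$. Below, $e_i$ is the $i$th unit vector, nonzero numerical prefactors are dropped, and
\begin{equation}
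\beta_{ij}=\frac{\mu_i+\mu_j}{D_i+D_j},\qquad
\bar T_{ij}=\frac{\mu_jT_i+\mu_iT_j}{\mu_i+\mu_j}.
\end{equation}
The average $\bar w_{ij}$ is defined like $\bar T_{ij}$. The Lemma provides three operations.

(i) \emph{Triangles.} Three pair potentials with wave numbers close to $K$ resonate on triples of particles. As shown in End Matter, they produce $\{f^\triangle,q\}$ with arbitrary $q$ and
\begin{align}
f^\triangle_{ijl}&=\lambda_{ijl}\,(T_j-T_l,\;T_l-T_i,\;T_i-T_j),\label{eq:tri}\\
\lambda_{ijl}&=\frac{\mu_i\mu_j\mu_l}{(D_i+D_j)(D_j+D_l)(D_l+D_i)}.\nonumber
\end{align}
This three-body force conserves momentum and changes sign when two labels are exchanged. It is powered by temperature differences, like the motors of Refs.~\cite{fogedby,hosaka}.

(ii) \emph{Binding $i$ and $j$.} Let $p=e_i-e_j$, and combine $\{f,Kp+q\}$ with the pair force of wave number $K$. Equation~\eqref{eq:bracket} gives $\{\beta_{ij}\Pi_{ij}f,q\}$, where $\Pi_{ij}$ acts only on the components $i$ and $j$:
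\begin{equation}
(f_i,f_j)\mapsto\frac{f_i+f_j}{\mu_i+\mu_j}\,(\mu_j,\mu_i).
\end{equation}
The new amplitude satisfies $p\cdot\mu f=0$, and we say that the pair $(i,j)$ is bound.

(iii) \emph{Attaching a particle $l$ to a bound pair $(i,j)$.} Combine $\{f,Kp+q\}$ with the triangle of wavevector $Kp-\kappa(e_l-e_i)$, where $\kappa\in\bZ$. The triangle resonates when placed on $(i,j,l)$ or on $(j,i,l)$. By its antisymmetry, Eq.~\eqref{eq:bracket} gives
\begin{equation}
\{Cf,\,q+\kappa(e_l-e_i)\}+\{Cf,\,q-\kappa(e_l-e_j)\}.
\label{eq:attach}
\end{equation}
The new particle feels no force, but its position enters the multiplier
\begin{equation}
C=C_{ij}(x_l)=\beta_{ij}\lambda_{ijl}\,(\bar T_{ij}-T_l).
\end{equation}

Operation (iii) also produces terms in which $l$ is a particle already present in $f$. These have fewer bodies and must be carried along. They are again finite sums of fields $\{f,q\}$, with amplitudes independent of $N$ and wavevectors linear in the free integers, so Eq.~\eqref{eq:bracket} applies to them at each later step. Binding leaves the number of bodies in a term unchanged, and attaching raises it by at most one. They therefore never contribute to the terms with the most bodies, which are the only ones we display.

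\textit{Probing the landscape at many points.}
We start from $f^\triangle_{123}$, bind $(1,2)$, and attach particle $4$ to this pair. In Eq.~\eqref{eq:attach}, we then shift $\kappa\to\kappa+K$ and $q\to q+K(e_1-e_3)$. The two terms acquire the fast directions $e_4-e_3$ and $e_1+e_2-e_3-e_4$. Only the first resonates with a pair force. Binding $(3,4)$ thus leaves a single four-body term, whose wavevector $q+\kappa(e_4-e_1)$ is arbitrary. Both $(1,2)$ and $(3,4)$ are now bound, and the amplitude satisfies
\begin{equation}
\sum_iw_if_i=\beta_{12}\beta_{34}\lambda_{123}C_{12}(x_4)(T_1-T_2)(\bar w_{34}-\bar w_{12}).
\label{eq:core}
\end{equation}
The last two factors measure the violations of reversibility and of momentum conservation.

Next we add spectators, two at a time. We attach $l$ to $(1,2)$ with parameter $\kappa$, and $l'$ to $(3,4)$ with parameter $\kappa'$. Under the shifts $\kappa\to\kappa+K$, $\kappa'\to\kappa'-K$ and $q\to q+K(e_1-e_3)$, the four resulting terms have fast directions
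\begin{align*}
&e_l-e_{l'}, && e_1+e_2-e_l-e_{l'},\\
&e_l+e_{l'}-e_3-e_4, && e_1+e_2-e_3-e_4-e_l+e_{l'}.
\end{align*}
Binding $(l,l')$ selects the first, so we again have a single term with an arbitrary wavevector. Since $l$ and $l'$ feel no force, this binding just multiplies the amplitude by $\beta_{ll'}$. We may bind them a second time, and we may repeat the whole step as often as we wish.

We now evaluate $V_1$ on the resulting silent field, which has $b$ bodies. By Eq.~\eqref{eq:Vn}, it equals $\frac{N!}{(N-b)!}\int\Omega\sin(q\cdot x)\,d^bx$, plus a polynomial in $N$ of lower degree. Here
\begin{align}
\Omega&=\Omega_0\prod_\nu Z_{r_\nu}(y_\nu,y_\nu'),\qquad r_\nu\in\{1,2\},\\
Z_r(y,y')&=\rho(y)\rho(y')\,C_{12}(y)\,C_{34}(y')\,\beta(y,y')^r,
\end{align}
the $y_\nu,y_\nu'$ are the positions of the spectators, and $\Omega_0$ is $\rho_1\rho_2\rho_3\rho_4$ times Eq.~\eqref{eq:core}. A polynomial with infinitely many roots is zero, so $\int\Omega\sin(q\cdot x)\,d^bx=0$ for every $q$ with zero sum. The average of $\Omega$ over translations is thus even: for all $a_1,\dots,a_b$,
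\begin{multline}
\oint dx\,\Omega(x+a_1,\dots,x+a_b)\\
=\oint dx\,\Omega(x-a_1,\dots,x-a_b).
\label{eq:corr}
\end{multline}

\textit{A vanishing current forces parity.}
Correlations of all orders determine a periodic function up to a translation, as shown by Adler and Konheim~\cite{adler}. Equation~\eqref{eq:corr} calls for a weighted version of this result, which we prove directly.

We first fix $a_1,\dots,a_4$ so that $\Omega_0\ne0$. Place $a_1$ at a maximum of $T$. As $a_2$ varies, $\bar T_{12}$ covers an interval, whereas only countably many level sets of $T$ have interior points. We can thus choose $a_2$ such that $T_2\ne T_1$ and $C_{12}(y)\neq0$ for a dense set of $y$. The factor $\bar w_{34}-\bar w_{12}$ reduces to $w-\bar w_{12}$ when $a_3=a_4$, so it is nonzero on some open set of $(a_3,a_4)$. Within this set, we pick $a_4$ with $C_{12}(a_4)\ne0$.

Let $\ell=(\mu,T,\rho)$ denote the landscape, and let $\ell_x^\pm(y)=\ell(x\pm y)$ be its translates and mirror images. With $a_1,\dots,a_4$ fixed, $\Omega_0$ and the numbers $Z_r(y,y')$ are continuous functions on this compact family. We claim that \emph{any member $\tilde\ell$ of the family that has the same $Z_1$ and $Z_2$ as $\ell$ is equal to $\ell$.}

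To see this, let $S$ be the closure of $\{y':T(y')\neq\bar T_{34}\}$. Taking the ratio $Z_2/Z_1$ where $Z_1\neq0$ and using continuity gives $\tilde\beta(y,y')=\beta(y,y')$ for all $y$ and all $y'\in S$. Note that $1/\beta(y,y')$ is the average of $T(y)$ and $T(y')$ with weights $\mu(y)$ and $\mu(y')$. Setting $y=y'$ yields $\tilde T=T$ on $S$. If $y\notin S$, take $y'$ on the boundary of $S$. Then $T(y)=T(y')=\tilde T(y')$, and the equality of the two averages yields $\tilde T(y)=T(y)$. Hence $\tilde T=T$ everywhere.

If two points have different temperatures, one of them lies in $S$, and $\beta$ fixes the ratio of their mobilities. As $T$ is not uniform, $\tilde\mu/\mu$ is constant. It equals $1$ because $\tilde\mu$ and $\mu$ have the same integral. The multipliers $C$ of the two landscapes then agree, and $Z_1$ shows that $\tilde\rho/\rho$ is constant, hence also equal to $1$. This proves the claim.

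Equation~\eqref{eq:corr} states that
\begin{equation}
\oint dx\,(\Omega_0G)(\ell^+_x)=\oint dx\,(\Omega_0G)(\ell^-_x)
\label{eq:G}
\end{equation}
for every polynomial $G$ in the $Z_r(y,y')$, and hence for uniform limits of such polynomials. By Riemann sums, $\Delta(\tilde\ell)=\sum_r\iint(\tilde Z_r-Z_r)^2dy\,dy'$ is such a limit. By Weierstrass's theorem, so is $G=\max(\eta-\Delta,0)$. The claim shows that $\Delta$ vanishes only at $\ell$. For small $\eta>0$, the function $G$ is therefore supported close to $\ell$, where $\Omega_0$ has a fixed sign, and the left side of Eq.~\eqref{eq:G} is nonzero. If $\ell$ were none of the $\ell_x^-$, the right side would vanish for small $\eta$. Thus $\mu$, $T$ and $\rho$ are even about a common point, and $F=(T\rho)'/\rho$ is odd. This is (P), and Theorem~1 is proved.

\textit{Discretization, range and dimension.}
For $F=\alpha T'$ and $\mu=1$, Theorem~1 shows that every $\alpha\ne0$ leads to currents in every temperature field without mirror symmetry. This includes the H\"anggi case $\alpha=1$, which Ref.~\cite{companion} describes as current free. Mean-field theory does predict $V=0$ there, because a uniform density solves its equations for any $U$. The current is carried by pair correlations. For $T=1+\delta_1\cos x+\delta_2\sin2x$ and $U(r)=\varepsilon\cos r$, a computation that is independent of Theorem~1 gives (End Matter)
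\begin{equation}
V=\binom N2\varepsilon^2\Big[\frac{31}{400}\,\delta_1^2\delta_2+O(\delta^4)\Big]+O(\varepsilon^3).
\label{eq:hanggi}
\end{equation}

If the landscape is real analytic, Theorem~1 also holds among potentials of any prescribed range, however short. Indeed, multiply the pair forces by a smooth even cutoff that equals $1$ near the origin. This multiplies the amplitudes in (i)--(iii) by the cutoffs of the pairs involved. Now choose all the positions in Eq.~\eqref{eq:corr} within a window so small that these cutoffs equal $1$. By analyticity, $T$ and $w$ are nonuniform on this window. The identities $\tilde T=T$, $\tilde\mu\propto\mu$ and $\tilde\rho\propto\rho$ obtained there extend to the whole ring.

Theorem~1 also holds on a $d$-dimensional torus with a landscape modulated along $x$, for even potentials that are symmetric under $x\to-x$. Potentials that depend on $x$ alone reproduce Eq.~\eqref{eq:model}, and analyticity in $U$ does the rest. One may even restrict to periodized central potentials if the transverse sides have a length $L_\perp$ with $(2\pi/L_\perp)^2$ irrational. The reciprocal vectors of integer norm then lie along $x$. Every trigonometric potential $U(x)$ is thus the periodization of a central one, whose Fourier transform is concentrated near integer radii.

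\textit{Currents of RTPs and ABPs.}
We now consider $\dot x_i=v(x_i)s_i+\varepsilon f_i$, where $v>0$ is smooth and $s_i$ is the $x$ component of a unit vector in $d$ dimensions. This vector is redrawn uniformly at rate $1/\tau$ for RTPs. For ABPs, it diffuses with coefficient $1/[(d-1)\tau]$. We take $U$ to depend on $x$ only, which is no restriction for $d=1$ and includes the central potentials just described.

\textbf{Theorem 2.} \emph{Let $v$ have no mirror symmetry. For all but finitely many $N$ and an open dense set of $U$, the following holds for all $\tau>0$ outside a discrete set: if $\varepsilon\ne0$ is small enough, every steady state carries a nonzero current.}

Choose the time unit so that $\oint dx/v=2\pi$, and let $z=\int_0^xdx'/v(x')$. The generator is $\tau\cL_\tau+\varepsilon\cB_f$, where $\mu=1$ in $\cB_f$ and
\begin{equation}
\cL_\tau=\tau^{-2}\mathcal G+\tau^{-1}\sum_is_i\partial_{z_i}.
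\end{equation}
The operator $\mathcal G$ generates the orientational dynamics. It is self-adjoint, has spectral gap $1$, and satisfies $\mathcal Gs_i=-s_i$. The function $H=\sum_i(z_i+\tau s_i)$ therefore obeys $\cL_\tau H=0$, and Eq.~\eqref{eq:exact} holds exactly, with $w=1/v$ and the force $\varepsilon f$.

Let $R_\tau$ be defined from $\cL_\tau$ as $R$ was from $\cL_0$. In End Matter, we show that every steady state satisfies
\begin{equation}
V=\tau\sum_{n=1}^m(\varepsilon/\tau)^nc_n(\tau)+O(\varepsilon^{m+1}),
\label{eq:active}
\end{equation}
with $c_n(\tau)=\langle\cB_f(R_\tau\cB_f)^{n-1}H\rangle_0$. We also show that $c_n$ is analytic for ${\rm Re}\,\tau>0$. As $\tau\to0^+$, it converges to the coefficient in Eq.~\eqref{eq:series} for the generator $d^{-1}\sum_i\partial_{z_i}^2$. This generator describes OBPs with $T=v^2/d$ and $F=T'/2$, for which (P), (R) and (M) all fail. By Theorem~1 and analyticity in $\varepsilon$, some $c_n$ has a nonzero limit for generic $U$. Its zeros are then isolated, and Eq.~\eqref{eq:active} proves Theorem~2.

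\textit{Conclusion.}
We have shown that, for OBPs in a landscape modulated along one direction, the amended ratchet principle is an equivalence. A landscape is current free for all pair interactions and particle numbers exactly when it is protected by parity, reversibility or momentum conservation. Every other zero of the current is accidental, in the sense that a small change of the pair potential removes it once $N$ is large enough. For RTPs and ABPs, parity is the only such protection, up to isolated persistence times.

Our theorems concern generic potentials, so they do not predict the sign or size of the current for a given one. They also give no bound on the exceptional particle numbers. We do not know whether two particles always suffice, or whether exceptional persistence times really occur. Extending the classification to inertial particles, and to landscapes that vary in several directions, are natural next steps.

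\appendix
\section{End Matter}

\textit{Proof of the Lemma.}
Let $f^a_K$ denote the oscillating fields. We show that, for arbitrary fixed smooth fields $g^1,\dots,g^n$ and $K\to\infty$,
\begin{multline}
K^{m-1}V_{n+m}(g^1,\dots,g^n,f^1_K,\dots,f_K^m)\\
\to V_{n+1}(g^1,\dots,g^n,f^*).
\label{eq:limit}
\end{multline}
The $g^j$ may include $f^*$ itself. The Lemma then follows by induction on the number of arguments equal to $f^*$.

For $p\ne0$ and smooth $A$,
\begin{equation*}
-\cL_0(Ae^{iKp\cdot x})=[K^2(p\cdot Dp)A+O(K)]\,e^{iKp\cdot x},
\end{equation*}
where $O(K)$ holds for every derivative of the amplitude. Since $p\cdot Dp>0$, this relation can be inverted iteratively to any order in $1/K$. The operator $R$ is bounded on every Sobolev space, and averages of oscillating functions decay faster than any power of $K$. Up to a remainder that is smaller than any power of $K$ in every such norm, we thus have
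\begin{equation*}
R(Ae^{iKp\cdot x})=\Big[\frac{A}{K^2\,p\cdot Dp}+O(K^{-3})\Big]e^{iKp\cdot x}.
\end{equation*}
On the same function, $\cB_g$ multiplies the amplitude by $iK\,p\cdot\mu g$ to leading order.

Now expand Eq.~\eqref{eq:Vn} over the components of the $f^a_K$. Nonresonant tuples leave an oscillating factor in the final average and are negligible. For a resonant tuple, no proper partial sum $P_r$ vanishes, because $m\le3$ and no $p_a$ is zero. The function being propagated therefore oscillates from the first fast field until the last one acts. The first fast field contributes a factor of order $1$. Each later field in this stretch, together with the preceding $R$, contributes a factor of order $1/K$. If $j$ slow fields are inserted in the stretch, the term is $O(K^{1-m-j})$. Only $j=0$ survives in Eq.~\eqref{eq:limit}. The fast fields then form a block, and the sum over their orderings acts on slow functions as $K^{1-m}[\cB_{f^*}+O(1/K)]$. Summing over the positions of the block gives Eq.~\eqref{eq:limit}.

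\textit{Derivation of the three-body force.}
For $a=1,2,3$, take the pair forces
\begin{equation*}
\sum_{i<j}(e_i-e_j)\sin[(K+k_a)(x_i-x_j)]=\sum_p\frac{p}{2i}\,e^{i(K+k_a)p\cdot x},
\end{equation*}
where $p$ runs over all $e_i-e_j$ with $i\ne j$. The resonant tuples are $\pm(e_i-e_j,\,e_j-e_l,\,e_l-e_i)$, for ordered triples $(i,j,l)$. Their slow phases are $\pm q\cdot(x_i,x_j,x_l)$, with $q=(k_1-k_3,k_2-k_1,k_3-k_2)$. This is an arbitrary integer vector with zero sum.

Two members $p,p'$ of such a tuple share one particle, and $p\cdot\mu p'$ is minus its mobility. Since $P_2=-p_{\pi_3}$, the last factor in Eq.~\eqref{eq:res} is $-i$ times the $\beta$ of the last pair. The tuple with the plus sign therefore contributes $\Sigma e^{iq\cdot x}/(8i)$, where
\begin{equation*}
\Sigma=\sum_{\rm cyclic}(e_i-e_j)\gamma_{ij},\qquad
\gamma_{ij}=\frac{\mu_j\beta_{il}+\mu_i\beta_{jl}}{D_i+D_j}.
\end{equation*}
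Multiplying $\Sigma_i=\gamma_{ij}-\gamma_{il}$ by the denominator of $\lambda_{ijl}$ gives
\begin{multline*}
\mu_i(\mu_j-\mu_l)(D_j+D_l)+\mu_i(\mu_j+\mu_l)(D_l-D_j)\\
=2\mu_i\mu_j\mu_l\,(T_l-T_j).
\end{multline*}
Hence $\Sigma=-2f^\triangle_{ijl}$. The opposite tuple contributes the complex conjugate, so $f^*=-\frac12\{f^\triangle,q\}$.

\textit{Derivation of Eq.~\eqref{eq:hanggi}.}
For $\alpha=1$, the density $\rho$ is uniform, $\cL_0=\sum_i\partial_iT_i\partial_i$ is self-adjoint, and $w=c/T$ with $c=1+O(\delta^2)$. A pair force averages to zero over the position of either particle. The first order of Eq.~\eqref{eq:series} therefore vanishes, and at second order both forces must act on the same pair. For a pair with positions $x$ and $y$, we have $\cB=\sin(x-y)(\partial_x-\partial_y)$. Integration by parts and exchange symmetry give
\begin{equation*}
\langle\cB R\cB H\rangle_0=-4c\,\big\langle\phi\sin(x-y)\,[1/T(x)-1]\big\rangle_0,
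\end{equation*}
where $\phi=R\cos(x-y)$. Let $\theta=T-1$ and expand $\phi=\phi_0+\phi_1+\cdots$ in powers of $\theta$. Then $\phi_0=\frac12\cos(x-y)$ and
\begin{equation*}
-\nabla^2\phi_{n+1}=[\partial_x\theta(x)\partial_x+\partial_y\theta(y)\partial_y]\,\phi_n .
\end{equation*}
In particular,
\begin{align*}
\phi_1={}&-\tfrac{\delta_1}{10}[\cos(2x-y)+\cos(2y-x)]+\tfrac{\delta_2}4\sin(x+y)\\
&-\tfrac{3\delta_2}{40}[\sin(3x-y)+\sin(3y-x)].
\end{align*}
The average of $\phi_0\sin(x-y)$ over $y$ vanishes. That of $\phi_1\sin(x-y)$ is $\frac{\delta_1}{20}\sin x-\frac{13\delta_2}{80}\cos2x$. It is orthogonal to $\theta$, and its average against $\theta^2$ is $-\delta_1^2\delta_2/64$. The only other cubic term is
\begin{align*}
&-\langle\phi_2\,\theta(x)\sin(x-y)\rangle_0\\
&\quad=\langle\theta(x)\,\partial_x\zeta\,\partial_x\phi_1+\theta(y)\,\partial_y\zeta\,\partial_y\phi_1\rangle_0
=-\tfrac3{800}\delta_1^2\delta_2,
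\end{align*}
where $-\nabla^2\zeta=\theta(x)\sin(x-y)$, that is,
\begin{align*}
\zeta={}&\tfrac{\delta_1}{10}\sin(2x-y)-\tfrac{\delta_1}2\sin y\\
&+\tfrac{\delta_2}4\cos(x+y)-\tfrac{\delta_2}{20}\cos(3x-y).
\end{align*}
Each pair thus contributes $4(\frac1{64}+\frac3{800})\delta_1^2\delta_2=\frac{31}{400}\delta_1^2\delta_2$.

\textit{Resolvent of the active dynamics.}
The operator $\cL_\tau$ is diagonal in the Fourier modes $e^{ik\cdot z}$, $k\in\bZ^N$. On each mode, we solve
\begin{equation*}
-(\tau^{-2}\mathcal G+i\tau^{-1}\xi)\phi=\psi,\qquad \xi=k\cdot s,
\end{equation*}
in $L^2$ of the orientations, for ${\rm Re}\,\tau>0$. We denote the uniform orientational average by an overbar, and set $\phi_\perp=\phi-\bar\phi$. For $k=0$, we subtract $\bar\psi$ and obtain $\phi=-\tau^2\mathcal G^{-1}\psi_\perp$.

Let $k\ne0$. Multiplying the equation by $\tau$ and taking the real part of its scalar product with $\phi$ gives
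\begin{equation}
{\rm Re}(1/\tau)\,\|\phi_\perp\|^2\le|\tau|\,\|\psi\|\,\|\phi\| .
\label{eq:e1}
\end{equation}
Projecting the equation on $1$ and on $\xi$, with $\mathcal G\xi=-\xi$, gives $\overline{\xi^2\phi}=\bar\psi+i\tau\overline{\xi\psi}$. Since $\overline{\xi^2}=|k|^2/d$ and $\xi^2\le N|k|^2$, it follows that
\begin{equation}
\big|\bar\phi-d\,\bar\psi/|k|^2\big|\le M\,(|\tau|\,\|\psi\|+\|\phi_\perp\|),
\label{eq:e2}
\end{equation}
where $M$ depends only on $N$ and $d$.

Equations~\eqref{eq:e1} and~\eqref{eq:e2} bound $\|\phi\|/\|\psi\|$, uniformly in $k$ and locally uniformly in $\tau$. The adjoint obeys the same bound, so the solution exists, is unique, and is analytic in $\tau$. For real $\tau\to0^+$, the same inequalities give $\phi=d\,\bar\psi/|k|^2+O(\tau\|\psi\|)$, uniformly in $k$.

Hence $R_\tau$ is bounded and analytic on every Sobolev space in $z$ with values in $L^2$. As $\tau\to0^+$, it converges in norm to the orientational average followed by the operator $R$ associated with $d^{-1}\sum_i\partial_{z_i}^2$. Since $\cB_f$ costs one derivative in $z$ and does not act on orientations, the $c_n(\tau)$ have the stated analyticity and limits.

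Finally, the functions $(R_\tau\cB_f)^nH$ with $n\geq1$ are smooth in $z$, with values in the domain of $\mathcal G$. In any steady state the orientations are uniformly distributed. The average of any function $\phi$ is thus at most $\overline{\sup_z|\phi|}$, which a Sobolev norm controls. This justifies using these functions in the stationarity condition, by approximation with smooth ones. It also bounds the remainder $\langle\cB_f(R_\tau\cB_f)^mH\rangle$ independently of $\varepsilon$ and of the steady state. The derivation of Eq.~\eqref{eq:series} then yields Eq.~\eqref{eq:active}.

\end{document}
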